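\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{On Frattini covers and existentially closed group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\fratt}{Fratt}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tp}{tp}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Gal}{\mathcal{G}}
\newcommand{\tG}{\widetilde{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
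\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
\begin{enumerate}
\item
Every abstract group $G$ has a unique universal Frattini cover with profinite kernel $N_G$. This kernel is a product of free pro-$p$ groups, and we determine their ranks.

\item
The absolute Galois group of an existentially closed field with a $G$-action is a quotient of $N_G$, and it is $N_G$ itself for a cofinal class of such fields. The same holds in every stable theory with a non-algebraic stationary type over $\emptyset$.

\item
Hoffmann's conjecture, which goes back to a claim of Sj\"ogren, describes this Galois group through the profinite completion of $G$. We prove the conjecture for virtually polycyclic groups. We refute it for all other finitely generated virtually solvable groups, and for all finitely presented non-amenable groups which are not free.

\item
In particular, a finitely generated linear group satisfies the conjecture if and only if it is free or virtually polycyclic.
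\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}
Existentially closed structures with a group action were proposed in \cite{Hoff3, Hoff} as a source of pseudo-algebraically closed (PAC) structures whose absolute Galois groups can be computed from the acting group. In this paper we carry out that computation.

Let $T$ be a complete stable theory with elimination of quantifiers and of imaginaries, and let $\mathfrak{C}$ be its monster model. We assume throughout:
\begin{enumerate}
\item[(ST)] there is a non-algebraic stationary type over $\emptyset$.
\end{enumerate}
This holds for all $\omega$-stable theories and for all stable fields. A \emph{$G$-structure} is a small substructure of $\mathfrak{C}$ on which a group $G$ acts by automorphisms. For $T=\mathrm{ACF}_p$, the existentially closed (e.c.) $G$-structures are the e.c.\ fields of characteristic $p$ with a $G$-action.

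Let $G$ be finitely generated, let $M$ be e.c., and put $M_0:=M\cap\acl(M^G)$. Write $\Gal(\,\cdot\,)$ for absolute Galois groups and $\fratt(\hat G)\to\hat G$ for the universal Frattini cover of the profinite completion of $G$. Sj\"ogren \cite{Sjo} for fields, and Hoffmann \cite[Corollary 5.6]{Hoff} in general, showed that
$$\Gal(M^G)\cong\fratt(\hat G),\qquad \Gal(M_0)\cong\ker\big(\fratt(\hat G)\to\hat G\big).$$
These formulas do not describe $\Gal(M)$. Theorem 6 in \cite{Sjo} asserts that for fields $\Gal(M)$ is again the above kernel. Hoffmann observed that its proof is incorrect (see also \cite[Remark 2.18]{BK}), and conjectured \cite[Conjecture 5.7]{Hoff} that every finitely generated $G$ has the following property:
\begin{enumerate}
\item[(C$_G$)] for every e.c.\ $G$-structure $M$, the restriction map $\Theta:\Gal(M)\to\Gal(M_0)$ is the universal Frattini cover.
\end{enumerate}

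It turns out that $\Gal(M)$ is governed by a universal Frattini cover of the abstract group $G$, which in general cannot be recovered from $\hat G$. We construct this cover,
$$1\to N_G\to\tG\to G\to1,$$
in Section \ref{sec.covers}. For a prime $p$, let $0\to\Fp\to I^0\to I^1$ be the beginning of the minimal injective resolution of the trivial $\Fp G$-module, and let $\Omega^{-2}\Fp$ be the cokernel of $I^0\to I^1$. Let $\hat F_\lambda(p)$ be the free pro-$p$ group of rank $\lambda$.

\begin{thmA}
Let $G$ be any group. Then
$$N_G\cong\prod_p\hat F_{\lambda_p}(p),\qquad\text{where }\lambda_p=\dim_{\Fp}\Omega^{-2}\Fp.$$
For every e.c.\ $G$-structure $M$, the group $\Gal(M)$ is a quotient of $N_G$. Every $G$-structure has an extension $M_1$ such that $\Gal(M)\cong N_G$ for all e.c.\ $M\supseteq M_1$.
\end{thmA}

This turns (C$_G$) into a question about group algebras, which does not depend on $T$. The main result of the paper is the following answer.

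\begin{thmB}
Let $G$ be finitely generated.
\begin{enumerate}
\item If $G$ is virtually solvable, then \textup{(C$_G$)} holds if and only if $G$ is virtually polycyclic.
\item If $G$ is not amenable, then \textup{(C$_G$)} holds if and only if $G$ has homological dimension at most $1$ over every $\Fp$. If $G$ is moreover finitely presented or linear, this happens if and only if $G$ is free.
\item If $G$ contains an infinite direct sum of copies of $\Zz$ or of $\Zz/p\Zz$, then \textup{(C$_G$)} fails.
\end{enumerate}
In particular, for linear $G$, property \textup{(C$_G$)} holds if and only if $G$ is free or virtually polycyclic. Whenever \textup{(C$_G$)} holds, $\Theta$ is an isomorphism.
\end{thmB}

For example, if $K$ is an e.c.\ field with finitely many commuting automorphisms and $C$ is their common fixed field, then $K^{\mathrm{alg}}=K\cdot C^{\mathrm{alg}}$. Here are some values of $N_G$ (Corollary \ref{cor.examples}).

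\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|c|l}
$G$ & $N_G$ & (C$_G$)\\ \hline
free & $1$ & true\\
$\Zz^n$, $n\geqslant2$ & $\prod_p\hat F_{\aleph_0}(p)$ & true\\
$\mathrm{PSL}_2(\Zz)$ & $\hat F_{2^{\aleph_0}}(2)\times\hat F_{2^{\aleph_0}}(3)$ & false\\
closed hyperbolic surface group & $\prod_p\hat F_{2^{\aleph_0}}(p)$ & false
\end{tabular}
\end{center}

\noindent
Since $\fratt(\hat G)$ is second countable, the last two lines show that Theorem 6 in \cite{Sjo} fails even as a statement about isomorphism types.

The closest earlier work is due to Yanagawa \cite{Yan}. Using the group of lifts of the action, he proved that the absolute Galois group of an e.c.\ field with a $G$-action is a product of free pro-$p$ groups (Proposition 10.1.4 there). He also related the absence of cyclic extensions to flatness of the augmentation ideal, and computed the ranks for a class of locally finite groups. So, for fields, the shape of the formula in Theorem A is known. What we add is the universal group $\tG$, the ranks for arbitrary $G$, and Theorem B. For finite $G$, the cover $\tG$ is classical \cite{CKK}, and our rank formula is dual to a theorem of Gasch\"utz \cite{Gas}.

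Theorem B is not a classification of all finitely generated groups. It leaves undecided some amenable groups which are not virtually solvable (Question \ref{que}).

\section{Basics}
\subsection{Conventions}
The saturation of $\mathfrak{C}$ is taken large enough for all sets below to be small. By quantifier elimination, automorphisms of substructures are elementary maps. For definably closed $A$ we put $\Gal(A):=\aut(\acl(A)/A)$. A code of a finite set $S$ is denoted by $\lceil S\rceil$. Extensions of $G$-structures respect the action $(\sigma_g)_{g\in G}$, and existential closedness refers to the language expanded by the symbols $\sigma_g$. By the usual chain argument, every $G$-structure has an e.c.\ extension.

When a prime $p$ is fixed, $\Lambda:=\Fp G$ and ``module'' means left $\Lambda$-module. A module is \emph{locally finite} if its finitely generated submodules are finite. The inequality $\hd_pG\leqslant1$ means that $H_2(G,X)=0$ for every module $X$, or equivalently that the augmentation ideal of $\Lambda$ is flat. By Shapiro's lemma it passes to subgroups, so it excludes elements of order $p$. ``Linear'' means linear over a field. Statements quoted from the literature are labelled ``Fact''.

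We fix a type $q$ as in (ST). In a stable field one can take the generic type. In an $\omega$-stable theory, take independent realizations of the finitely many strong types extending a non-algebraic type, and let $q$ be the type of the code of their set. Condition (ST) is stated for all stable theories in \cite[Fact 2.13]{Hoff}, but it has to be assumed.

\begin{example}
Consider equivalence relations $\sim_n$, $n<\omega$, such that $\sim_0$ has one class and each $\sim_n$-class splits into two $\sim_{n+1}$-classes. Let $T$ be the Morleyisation of the eq-expansion of this theory. Then $\acl(\emptyset)$ is the definable closure of the set of classes, and over it we just have a set with unary predicates. Hence for a non-algebraic imaginary $e$, the real elements in $\acl(e)$ form a finite non-empty set. For large $n$, the set of their $\sim_n$-classes has its code in $\dcl(e)\cap\acl(\emptyset)$ but not in $\dcl(\emptyset)$. So (ST) fails.

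Here $\dcl(\emptyset)$ has no proper regular extensions, so it is PAC. Its absolute Galois group is the automorphism group of the binary tree, which has torsion and is not projective. Thus a hypothesis such as (ST) is also needed in \cite[Theorem 4.4]{Hoff}. Our proofs use from \cite{Hoff} only Fact \ref{f.galois}.
\end{example}

\subsection{Known facts}
\begin{fact}[Fact 2.7 and Lemma 2.10 in \cite{Hoff}]\label{f.galois}
\begin{enumerate}
\item For definably closed $A$, the map $H\mapsto\acl(A)^H$ is a bijection between closed subgroups of $\Gal(A)$ and definably closed sets between $A$ and $\acl(A)$.
\item If a profinite group $N$ acts faithfully by automorphisms, with open stabilizers, on a definably closed $W$, then $W^N\subseteq W$ is Galois with group $N$.
\end{enumerate}
\end{fact}

\begin{fact}[Chapter 22 in \cite{FrJa}]\label{f.profinite}
A profinite group $P$ is projective if and only if continuous homomorphisms from $P$ to finite groups lift along epimorphisms of finite groups. Closed subgroups of projective groups are projective, and epimorphisms onto projective groups split. A projective pro-$p$ group $P$ is free pro-$p$ of rank $\dim\Hom_{\mathrm{cont}}(P,\Fp)$. An epimorphism is a Frattini cover if and only if its kernel lies in the Frattini subgroup. The Frattini subgroup of a pronilpotent group is the intersection of its open normal subgroups of prime index.
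\end{fact}

The remaining facts are needed only in Section \ref{sec.groups}.

\begin{fact}[Hirsch, Hall, Jategaonkar \cite{Jat}, Roseblade \cite{Ros}; see \cite{LR}]\label{f.poly}
Let $G$ be virtually polycyclic. Every extension of $G$ with finite kernel is virtually polycyclic, and so residually finite. The ring $\Zz G$ is noetherian. In a finitely generated $\Zz G$-module, the submodules of finite index have intersection $0$.
\end{fact}

\begin{fact}[Bartholdi \cite{Bar}, Kropholler--Lorensen \cite{KL}]\label{f.amen}
If $G$ is not amenable, then for every prime $p$ there are $n\geqslant1$ and an embedding of modules $\Lambda^{n+1}\to\Lambda^n$.
\end{fact}

A solvable group is \emph{minimax} if it has a finite subnormal series whose factors are cyclic groups or Pr\"ufer groups $C_{p^\infty}$.

\begin{fact}[see \cite{LR}]\label{f.solv}
Let $H$ be a solvable group.
\begin{enumerate}
\item \textup{(Mal'cev)} If all abelian subgroups of $H$ are finitely generated, then $H$ is polycyclic.
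\item \textup{(Baer--Heineken \cite{BH}, Robinson \cite{Rob})} If $H$ is finitely generated and each abelian subgroup of $H$ has finite torsion-free rank and finite $p$-rank for every $p$, then $H$ is minimax.
\item If $H$ is minimax and has no Pr\"ufer subgroup, then $H$ is virtually torsion-free.
\item \textup{(Kropholler--Linnell--Moody \cite{KLM})} If $H$ is torsion-free, then $\Fp H$ embeds in a division ring.
\end{enumerate}
\end{fact}

\begin{fact}\label{f.free}
\begin{enumerate}
\item \textup{(Dunwoody \cite{Dun})} If $H$ is torsion-free and the augmentation ideal of $\Fp H$ is projective, then $H$ is free.
\item \textup{(Stallings \cite{Sta})} A finitely generated, torsion-free, virtually free group is free.
\item \textup{(Platonov, see \cite{Weh}; Tits \cite{Tits})} A finitely generated linear group is, for some $p$, virtually residually a finite $p$-group. It is virtually solvable or contains a non-abelian free group.
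\end{enumerate}
\end{fact}

\begin{fact}[\S4 in \cite{Lam}]\label{f.flat}
If $F$ is a free module over a ring and $F/K$ is flat, then every finite subset of $K$ is fixed pointwise by some homomorphism $F\to K$. A finitely generated flat module over a local ring is free.
\end{fact}

\section{Frattini covers of abstract groups}\label{sec.covers}
In this section $G$ is an arbitrary group.

\subsection{The universal cover}
\begin{definition}
\begin{enumerate}
\item A \emph{cover} of $G$ is a topological group $E$ with an epimorphism onto $G$ whose kernel $N_E$ is open and profinite. A \emph{morphism} of covers is a continuous homomorphism over $G$.
\item A \emph{subcover} of $E$ is a closed subgroup which maps onto $G$. The cover $E$ is \emph{Frattini} if it has no proper subcover.
\item A cover $E$ is \emph{projective} if morphisms from $E$ lift along surjective morphisms of covers.
\end{enumerate}
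\end{definition}

The image of a morphism is a subcover, so every morphism to a Frattini cover is onto. A quotient of a Frattini cover is Frattini. A projective cover has a morphism to every cover $E$, as one sees by lifting along $E\to G$.

\begin{lemma}\label{l.frattini}
Every cover has a Frattini subcover. The kernel of a Frattini cover is pronilpotent.
\end{lemma}

\begin{proof}
The fibres of $E\to G$ are compact, so the intersection of a chain of subcovers is a subcover, and Zorn's lemma applies.

Let $E$ be Frattini and let $P$ be a Sylow subgroup of $N_E$. Every $E$-conjugate of $P$ is an $N_E$-conjugate of $P$. Hence the normalizer of $P$ is a subcover, and $P$ is normal.
\end{proof}

The idempotent argument in the next proof is the one used by Ellis for universal minimal flows.

\begin{theorem}\label{t.universal}
Up to isomorphism, there is exactly one projective Frattini cover $\tG$ of $G$. Every Frattini cover of $G$ is a quotient of $\tG$. The kernel $N_G$ of $\tG\to G$ is a direct product of free pro-$p$ groups, one for each prime $p$.
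\end{theorem}

\begin{proof}
Write $G=F/R$, where $F$ is free on a set $S$. The action of $F$ on $R$ extends to the profinite completion $\hat R$, and
$$\mathcal{F}:=(\hat R\rtimes F)/\{(r^{-1},r)\;|\;r\in R\}$$
is a cover of $G$ with kernel $\hat R$. Let $E$ be any cover. A homomorphism $F\to E$ over $G$ sends $R$ into the profinite group $N_E$, so it extends uniquely to a morphism $\mathcal{F}\to E$. Thus the set of morphisms $\mathcal{F}\to E$ is the product, over $s\in S$, of the fibres of $E$ above the image of $s$. In particular $\mathcal{F}$ is projective.

Let $\tG$ be a Frattini subcover of $\mathcal{F}$, and let $\Sigma$ be the set of morphisms $\mathcal{F}\to\tG$. In the product topology $\Sigma$ is non-empty, compact and Hausdorff. It is a semigroup under composition, and $\varphi\mapsto\psi\circ\varphi$ is continuous for each $\psi\in\Sigma$. By the Ellis--Numakura lemma, $\Sigma$ contains an idempotent $\varphi$. Since $\tG$ is Frattini, $\varphi$ maps onto $\tG$, so it is the identity on $\tG$. Hence $\tG$ is a retract of $\mathcal{F}$, and so it is projective.

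If $E$ is Frattini, there is a morphism $\tG\to E$, and it is onto. If $E$ is also projective, this morphism has a section. The section is onto because $\tG$ is Frattini, so $E\cong\tG$.

Since $R$ is free, $\hat R$ is a projective profinite group, and so is its closed subgroup $N_G$. By Lemma \ref{l.frattini}, $N_G$ is the product of its Sylow subgroups. They are free by Fact \ref{f.profinite}.
\end{proof}

We call $\tG$ the \emph{universal Frattini cover} of the abstract group $G$.

\subsection{Ranks of the kernel}
Fix a prime $p$. For a module $X$, the dual $X^*:=\Hom(X,\Fp)$ is a profinite group on which each element of $G$ acts continuously. There are standard isomorphisms, natural in $X$,
\begin{equation}\label{e.ext}
H^2(G,X^*)\cong\Ext^2_\Lambda(X,\Fp)\cong H_2(G,X)^*.
\end{equation}
A class $\xi\in H^2(G,X^*)$ defines an extension $E_\xi$ of $G$ with kernel $X^*$, and this extension is a cover. A homomorphism $f:X\to Y$ pulls $\eta\in H^2(G,Y^*)$ back to $f^*\eta\in H^2(G,X^*)$. By Pontryagin duality, the maps $Y^*\to X^*$ induced by morphisms $E_\eta\to E_\xi$ are exactly the duals of those $f$ for which $f^*\eta=\xi$.

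\begin{definition}
A class $\xi\in H^2(G,X^*)$ is \emph{essential} if $\xi|_Y\neq0$ for every non-zero submodule $Y\subseteq X$.
\end{definition}

Note that if $f^*\eta$ is essential, then $f$ is injective.

\begin{lemma}\label{l.essential}
The cover $E_\xi$ is Frattini if and only if $\xi$ is essential.
\end{lemma}

\begin{proof}
A proper subcover meets $X^*$ in a proper closed $G$-invariant subgroup, that is, in the annihilator $Y^\perp$ of a non-zero submodule $Y$. Subcovers meeting $X^*$ in $Y^\perp$ correspond to splittings of $E_\xi/Y^\perp=E_{\xi|_Y}$.
\end{proof}

For a cover $E$, let $D_p(E)$ be the module of continuous characters $N_E\to\Fp$, with $G$ acting by conjugation. If $X\subseteq D_p(E)$ is a submodule, then $X^\perp:=\bigcap_{\chi\in X}\ker\chi$ is normal in $E$ and $N_E/X^\perp=X^*$. So $E/X^\perp=E_{\delta_E|_X}$, where $\delta_E$ is the class of $E/D_p(E)^\perp$. If $E$ is Frattini, then $\delta_E$ is essential. We abbreviate
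$$D_p:=D_p(\tG),\qquad\delta:=\delta_{\tG}.$$

\begin{theorem}\label{t.rank}
\begin{enumerate}
\item Every $\xi\in H^2(G,X^*)$ equals $f^*\delta$ for some $f:X\to D_p$.
\item $D_p\cong\Omega^{-2}\Fp$. Hence the Sylow $p$-subgroup of $N_G$ has rank $\dim\Omega^{-2}\Fp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) There is a morphism $\tG\to E_\xi$. It factors through $E_\delta$, because $X^*$ is abelian of exponent dividing $p$.

(2) Put $\Omega':=I^0/\Fp$ and $\Omega:=\Omega^{-2}\Fp$. Then $I^1$ is the injective hull of $\Omega'$, and the sequence
\begin{equation}\label{e.hull}
0\to\Omega'\to I^1\to\Omega\to0
\end{equation}
is exact. Since $I^0$ is injective, $\Ext^1_\Lambda(-,\Omega')\cong\Ext^2_\Lambda(-,\Fp)$. Let $\omega\in H^2(G,\Omega^*)$ correspond to the class of \eqref{e.hull}. Since $I^1$ is injective, every class in every $H^2(G,X^*)$ is a pullback of $\omega$. So $\delta=f^*\omega$ for some $f:D_p\to\Omega$, and $f$ is injective because $\delta$ is essential.

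By (1), $\omega=f_1^*\delta$ for some $f_1:\Omega\to D_p$. Then $h:=ff_1$ satisfies $h^*\omega=\omega$. This means that $h$ is induced by an endomorphism $\tilde h$ of $I^1$ which is the identity on $\Omega'$. As $I^1$ is the injective hull of $\Omega'$, the map $\tilde h$ is an automorphism. So $h$ is onto, and therefore $f$ is onto.
\end{proof}

\begin{cor}\label{c.D}
\begin{enumerate}
\item $D_p=0$ if and only if $\hd_pG\leqslant1$.
\item If $L$ is a free submodule of a module $X$, then every homomorphism $L\to D_p$ extends to $X$.
\item If $a\in G$ has infinite order, then $(a-1)D_p=D_p$.
\item If $G$ is countable, then $|D_p|\leqslant2^{\aleph_0}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The class $\delta$ is essential and every class is its pullback. So $D_p=0$ if and only if $H^2(G,X^*)=0$ for all $X$. Now use \eqref{e.ext}.

(2) Lift the homomorphism along $I^1\to D_p$, and extend it by injectivity of $I^1$.

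(3) Apply (2) to the free submodule $\Lambda(a-1)$ of $\Lambda$.

(4) In the proof of Theorem \ref{t.universal} we may take $F$ countable. Since $N_G$ is a retract of $\hat R$, the group $D_p$ embeds in $\Hom(R,\Fp)$.
\end{proof}

\section{Frattini kernel as absolute Galois group}
\subsection{Lifts of the action}
The group $G$ is still arbitrary. For a definably closed $G$-structure $M$, put
$$E(M):=\{(g,f)\in G\times\aut(\acl(M))\;|\;f|_M=\sigma_g\}.$$
Each $\sigma_g$ extends to $\acl(M)$, and conjugation by $f$ is continuous on $\Gal(M)$. So $E(M)$ is a cover of $G$ with kernel $\Gal(M)$. It acts on $\acl(M)$ through the second coordinate. An extension $M\subseteq M'$ of definably closed $G$-structures gives a restriction morphism $E(M')\to E(M)$.

\begin{lemma}\label{l.ec}
If $M$ is e.c., then $M$ is definably closed and $E(M)$ is Frattini.
\end{lemma}

\begin{proof}
Let $M'\subseteq\acl(M)$ be a $G$-structure extending $M$, and let $a\in M'$. A quantifier-free formula isolating $\tp(a/M)$ has a solution in $M'$, hence in $M$. So $a\in M$, and $M'=M$. Taking $M'=\dcl(M)$ gives the first statement.

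If $H$ is a subcover of $E(M)$ and $N:=H\cap\Gal(M)$, then $G=H/N$ acts on $\acl(M)^N$, extending its action on $M$. So $\acl(M)^N=M$, whence $N=\Gal(M)$ and $H=E(M)$.
\end{proof}

The next lemma is an equivariant form of the construction in \cite[Proposition 3.1]{Hoff}.

\begin{lemma}\label{l.induce}
Let $M$ be a definably closed $G$-structure, let $\alpha:E\to E(M)$ be a morphism of covers, and let $X$ be an $E$-set with open stabilizers. Let $(b_x)_{x\in X}$ be independent realizations of the non-forking extension of $q$ to $\acl(M)$, and put
$$W:=\dcl\big(\acl(M)\cup\{b_x\;|\;x\in X\}\big).$$
Then $E$ acts on $W$ by automorphisms, with open stabilizers, so that $e$ acts as $\alpha(e)$ on $\acl(M)$ and $eb_x=b_{ex}$. Moreover, $W^{N_E}$ is a definably closed $G$-structure extending $M$.
\end{lemma}

\begin{proof}
The type of $(b_x)_x$ over $\acl(M)$ is the unique non-forking extension of the stationary type $q^{\otimes X}$ over $\emptyset$. So it is invariant under permutations of $X$ and under automorphisms of $\acl(M)$. Hence the prescribed maps are elementary, and they extend uniquely to $W$. Each element of $W$ is definable over finitely many elements with open stabilizers. Finally, $N_E$ fixes $M$ pointwise and $G=E/N_E$ acts on $W^{N_E}$.
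\end{proof}

\begin{definition}
An e.c.\ $G$-structure $M$ is \emph{full} if the covers $E(M)$ and $\tG$ are isomorphic.
\end{definition}

\begin{theorem}\label{t.galois}
If $M$ is e.c., then $E(M)$ is a quotient of $\tG$. Every $G$-structure has an extension $M_1$ all of whose e.c.\ extensions are full.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{l.ec} and Theorem \ref{t.universal}.

For the second, let $M$ be a $G$-structure, which we may assume to be definably closed. Choose a morphism $\alpha:\tG\to E(M)$. Apply Lemma \ref{l.induce} to the disjoint union $X$ of the sets $\tG/U$, where $U$ runs over the open subgroups of $N_G$, and put $M_1:=W^{N_G}$. The group $N_G$ acts faithfully on $W$, so $M_1\subseteq W$ is Galois with group $N_G$ by Fact \ref{f.galois}.

Let $(g,f)\in E(M_1)$. Take an element of $\tG$ above $g$ and extend its action from $W$ to $\acl(W)=\acl(M_1)$. The result differs from $f$ by an element of $\Gal(M_1)$, which acts on $W$ as an element of $N_G$. Hence exactly one element of $\tG$ above $g$ agrees with $f$ on $W$. This defines a morphism $E(M_1)\to\tG$.

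Let $M'\supseteq M_1$ be e.c. The composition $E(M')\to E(M_1)\to\tG$ is onto since $\tG$ is Frattini, and it has a section since $\tG$ is projective. The section is onto since $E(M')$ is Frattini. So $E(M')\cong\tG$.
\end{proof}

Theorem A follows from Theorems \ref{t.universal}, \ref{t.rank} and \ref{t.galois}.

\subsection{The invariants}
From now on $G$ is \textbf{finitely generated}. In this subsection $M$ is e.c., $C:=M^G$ and $M_0:=M\cap\acl(C)$. Restriction gives a continuous homomorphism
$$r:E(M)\to\Gal(C).$$
The elements of $\acl(M)$ fixed by $E(M)$ are exactly those of $C$, so $r$ has dense image. The closed subgroup $r(\Gal(M))$ has fixed set $M_0$, so $\Theta=r|_{\Gal(M)}$ maps onto $\Gal(M_0)$.

The following lemma combines the ideas of Theorem 4.4 and Proposition 5.1 in \cite{Hoff}.

\begin{lemma}\label{l.reflect}
Let $\pi:B\to A$ be an epimorphism of finite groups and let $\rho:E(M)\to A$ be a continuous homomorphism. There is a continuous homomorphism $\gamma:\Gal(C)\to B$ such that $\pi\gamma r=\rho$.
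\end{lemma}

\begin{proof}
\underline{A solution in an extension of $M$}

Consider the cover $E:=\{(e,\beta)\in E(M)\times B\;|\;\rho(e)=\pi(\beta)\}$. It maps onto $E(M)$, and it acts on the set $B$ by left multiplication. Lemma \ref{l.induce} gives a tuple $b=(b_x)_{x\in B}$ of distinct elements and a $G$-structure $M':=W^{N_E}\supseteq M$. For a tuple $y=(y_x)_{x\in B}$ put $y^\beta:=(y_{\beta x})_{x\in B}$. Then $(y^\mu)^\beta=y^{\mu\beta}$, and $(e,\beta)$ sends $b$ to $b^\beta$.

By Fact \ref{f.galois}, there is a finite tuple $a$ in $\acl(M)$ whose stabilizer in $\Gal(M)$ is $\Gal(M)\cap\ker\rho$. For $g\in G$ and a tuple $y$ with distinct entries, put
$$S_g(y):=\{(ea,y^\beta)\;|\;(e,\beta)\in E\text{ lies above }g\}.$$
These finite sets all have the same size, and we code them by a single $\emptyset$-definable function. An element of $E$ above $g$ maps $S_1(b)$ onto $S_g(b)$. Therefore $c:=\lceil S_1(b)\rceil$ lies in $M'$, and $\sigma_g(c)=\lceil S_g(b)\rceil$ for all $g$.

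\medskip\noindent
\underline{Back to $M$}

Let $\Delta$ be a finite generating set of $G$ containing $1$, and consider the definable set
$$Z:=\big\{(\lceil S_g(y)\rceil)_{g\in\Delta}\;\big|\;y\text{ has distinct entries}\big\}.$$
Let $\tau\in\aut(\mathfrak{C}/M)$ restrict to $m\in\Gal(M)$, and choose $\mu$ with $(m,\mu)\in E$. Then $\tau S_g(y)=S_g\big((\tau y)^{\mu^{-1}}\big)$ for all $g$. So $Z$ is $M$-invariant, hence quantifier-free definable over $M$. We have $(\sigma_g(c))_{g\in\Delta}\in Z$. Since $M$ is e.c., there are $c'\in M$ and a tuple $y$ with distinct entries such that
$$\sigma_g(c')=\lceil S_g(y)\rceil\qquad\text{for all }g\in\Delta.$$
In particular $y$ lies in $\acl(M)$.

\medskip\noindent
\underline{The homomorphism $\gamma$}

Let $e\in E(M)$ lie above $g\in\Delta$. Then $eS_1(y)=S_g(y)$, so $(ea,ey)=(e'a,y^\beta)$ for some $(e',\beta)\in E$ above $g$. By the choice of $a$ we get $\rho(e)=\rho(e')$. Thus
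\begin{equation}\tag{$\ast$}
ey=y^\beta\quad\text{for some }\beta\in B\text{ with }\pi(\beta)=\rho(e).
\end{equation}
The elements $e$ satisfying $(\ast)$ form a subgroup, so $(\ast)$ holds for all $e\in E(M)$. The orbit $E(M)y$ is therefore finite, and its code lies in $C$. Hence $y$ lies in $\acl(C)$ and $\Gal(C)$ preserves this orbit. Define $\gamma(f)$ by $fy=y^{\gamma(f)}$. This is a continuous homomorphism, and $\pi\gamma r=\rho$ by $(\ast)$.
\end{proof}

Part (2) below recovers \cite[Corollary 5.6]{Hoff}.

\begin{cor}\label{c.invariants}
\begin{enumerate}
\item Every continuous homomorphism from $E(M)$ to a finite group factors through $r$.
\item The group $\Gal(C)$ is projective, $\Gal(C)/\Gal(M_0)\cong\hat G$, and $\Gal(C)\to\hat G$ is the universal Frattini cover.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $B=A$ in Lemma \ref{l.reflect}. Since $r$ has dense image, the lemma also shows that $\Gal(C)$ is projective. By (1), the finite continuous quotients of $\Gal(C)/\Gal(M_0)$ are exactly the finite quotients of $E(M)/\Gal(M)=G$, which gives the isomorphism. If a closed subgroup $H\leqslant\Gal(C)$ maps onto $\hat G$, then $r^{-1}(H)$ is a subcover of $E(M)$. So $H$ contains the image of $r$, and $H=\Gal(C)$.
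\end{proof}

\begin{prop}\label{p.theta}
The following are equivalent.
\begin{enumerate}
\item $\Theta$ is the universal Frattini cover.
\item $\Theta$ is an isomorphism, that is, $\acl(M)=\dcl(M\cup\acl(C))$.
\item For every $p$ and every $\chi\in D_p(E(M))$ there is an open normal subgroup $V$ of finite index in $E(M)$ such that $\chi$ vanishes on $V\cap\Gal(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Gal(M_0)$ is projective, being a closed subgroup of $\Gal(C)$. So $\Theta$ splits, and it is a Frattini cover exactly when it is an isomorphism. This gives (1)$\iff$(2).

If (2) holds, the subgroups $r^{-1}(U)\cap\Gal(M)$, for $U$ open and normal in $\Gal(C)$, form a basis at $1$ in $\Gal(M)$. This gives (3). Conversely, each $V$ in (3) contains $\ker r$ by Corollary \ref{c.invariants}(1). So (3) implies that all characters of prime order vanish on $\ker\Theta$. As $\Gal(M)$ is pronilpotent, $\ker\Theta$ lies in its Frattini subgroup. Hence $\Theta$ is a Frattini cover, and (2) follows.
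\end{proof}

\section{Groups satisfying the conjecture}\label{sec.groups}
\subsection{Translation into cohomology}
\begin{definition}
A class $\xi\in H^2(G,X^*)$ is \emph{finitary} if $\xi=f^*\eta$, where $f$ maps $X$ onto a finite module $Y$, and $\eta\in H^2(G,Y^*)$ is inflated from a finite quotient $Q$ through which $G$ acts on $Y$.
\end{definition}

For finite $Y$, the class $\eta$ is inflated in this way if and only if $E_\eta$ has a normal subgroup $V$ of finite index with $V\cap Y^*=1$. Indeed, given $V$, we have $E_\eta\cong G\times_Q(E_\eta/V)$ for $Q=E_\eta/VY^*$. Conversely, if $E_\eta\cong G\times_QQ'$ with $Q'$ finite, let $V$ be the kernel of the projection to $Q'$.

\begin{theorem}\label{t.translate}
The following are equivalent.
\begin{enumerate}
\item \textup{(C$_G$)} holds.
\item $\Theta$ is the universal Frattini cover for some full $M$.
\item For every $p$ and every finitely generated module $X$, all classes in $H^2(G,X^*)$ are finitary.
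\end{enumerate}
These conditions imply that every $D_p$ is locally finite.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Full structures exist by Theorem \ref{t.galois}.

(2)$\Rightarrow$(3). Identify $E(M)$ with $\tG$. Let $\xi\in H^2(G,X^*)$, write $\xi=f^*\delta$, and put $Y:=f(X)\subseteq D_p$. By Proposition \ref{p.theta}, there is an open normal subgroup $V$ of finite index in $\tG$ such that the finitely many generators of $Y$ vanish on $V\cap N_G$. As $V$ is normal, $V\cap N_G\subseteq Y^\perp$. So $Y$ is finite, and the image of $V$ in $\tG/Y^\perp=E_{\delta|_Y}$ meets $Y^*$ trivially. Hence $\xi$ is finitary.

(3)$\Rightarrow$(1). Let $E$ be any Frattini cover and let $X\subseteq D_p(E)$ be finitely generated. The class $\delta_E|_X$ is essential and finitary, so the map $X\to Y$ in the definition is an isomorphism. Thus $X$ is finite, and $E/X^\perp$ has a normal subgroup of finite index meeting $X^*$ trivially. Its preimage $V$ in $E$ is open, and $V\cap N_E=X^\perp$. For $E=E(M)$ this gives Proposition \ref{p.theta}(3). For $E=\tG$ it gives the last statement.
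\end{proof}

\begin{cor}\label{c.subgroups}
Assume \textup{(C$_G$)} and let $H\leqslant G$. Every class in $H^2(H,\Fp)$ is inflated from the image of $H$ in some finite quotient of $G$, and $H^2(H,\Fp)$ is finite. In particular, $G$ contains no infinite direct sum of copies of $\Zz$ or of $\Zz/p\Zz$, and no Pr\"ufer group.
\end{cor}

\begin{proof}
The module $X:=\Fp[G/H]$ is cyclic. By Shapiro's lemma, restriction to $H$ followed by evaluation at the trivial coset is an isomorphism $H^2(G,X^*)\to H^2(H,\Fp)$. It sends a finitary class, coming from a finite quotient $Q$, to a class inflated from the image of $H$ in $Q$.

The group $G$ has countably many subgroups of finite index, so $H^2(H,\Fp)$ is countable. Being the dual of the vector space $H_2(H,\Fp)$, it is finite. This excludes the infinite direct sums. Finally, the subgroup of order $p$ in $C_{p^\infty}$ has non-zero second cohomology, but trivial image in every finite quotient of a group containing $C_{p^\infty}$.
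\end{proof}

\subsection{Polycyclic groups}
\begin{theorem}\label{t.poly}
If $G$ is virtually polycyclic, then \textup{(C$_G$)} holds.
\end{theorem}

\begin{proof}
Fix $p$.

\noindent\textbf{Claim:} The injective hull $I$ of a locally finite module $L$ is locally finite.

\noindent\textit{Proof of the claim:} Let $X\subseteq I$ be finitely generated. Since $\Lambda$ is noetherian, $X\cap L$ is finitely generated, and so finite. By Fact \ref{f.poly}, some submodule $X'$ of finite index in $X$ satisfies $X'\cap L=0$. Every non-zero submodule of $I$ meets $L$ non-trivially, so $X'=0$ and $X$ is finite.

\smallskip
By the claim, the modules $I^0$, $I^0/\Fp$, $I^1$ and $D_p\cong\Omega^{-2}\Fp$ are locally finite in turn. Let $X$ be finitely generated and let $\xi=f^*\delta\in H^2(G,X^*)$. Then $Y:=f(X)$ is finite, so $E_{\delta|_Y}$ is residually finite by Fact \ref{f.poly}. Hence it has a normal subgroup of finite index meeting $Y^*$ trivially, and $\xi$ is finitary. Apply Theorem \ref{t.translate}.
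\end{proof}

\subsection{Non-amenable groups}
\begin{theorem}\label{t.nonamen}
Assume that $G$ is not amenable. If $D_p\neq0$, then $D_p$ has dimension $2^{\aleph_0}$ and is not locally finite. Consequently, \textup{(C$_G$)} holds if and only if $\hd_pG\leqslant1$ for all $p$.
\end{theorem}

\begin{proof}
By Fact \ref{f.amen}, some $\Lambda^n$ contains a copy of $\Lambda\oplus\Lambda^n$. Iterating, we find in $\Lambda^n$ a free submodule $L$ of countably infinite rank. By Corollary \ref{c.D}(2), the restriction map
$$D_p^{\,n}=\Hom_\Lambda(\Lambda^n,D_p)\to\Hom_\Lambda(L,D_p)=D_p^{\,\omega}$$
is onto. So if $D_p\neq0$, then $|D_p|\geqslant2^{\aleph_0}$, with equality by Corollary \ref{c.D}(4). Surjectivity also shows that every countable subset of $D_p$ lies in a submodule with $n$ generators. Hence $D_p$ is not locally finite.

By Theorem \ref{t.translate}, (C$_G$) therefore forces $D_p=0$ for all $p$. Conversely, if all $D_p$ vanish, then $\Gal(M)=1$ for every e.c.\ $M$, and (C$_G$) holds. Now use Corollary \ref{c.D}(1).
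\end{proof}

The ring-theoretic step in the next lemma is an argument of J\o ndrup \cite{Jon}.

\begin{lemma}\label{l.flat}
Let $H$ be finitely generated and torsion-free, with $\hd_pH\leqslant1$. If $H$ is finitely presented, or if $\Fp H$ is a subring of a local ring, then $H$ is free.
\end{lemma}

\begin{proof}
The augmentation ideal $J$ of $\Fp H$ is finitely generated and flat. By Fact \ref{f.free}(1), it is enough to show that $J$ is projective. If $H$ is finitely presented, then so is $J$, and finitely presented flat modules are projective.

Suppose that $\Fp H\subseteq S$ with $S$ local, and write $J=(\Fp H)^n/K$. By Fact \ref{f.flat}, the module $S\otimes J=S^n/SK$ is free. So $SK$ is generated over $S$ by a finite set $K_0\subseteq K$. Choose $\theta:(\Fp H)^n\to K$ fixing $K_0$ pointwise. Its $S$-linear extension fixes $SK$ pointwise, so $\theta$ is a retraction onto $K$. Hence $J$ is projective.
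\end{proof}

\begin{cor}\label{c.free}
Let $G$ be non-amenable, and finitely presented or linear. Then \textup{(C$_G$)} holds if and only if $G$ is free.
\end{cor}

\begin{proof}
Free groups satisfy $\hd_pG\leqslant1$ for all $p$. Conversely, assume these inequalities. Then $G$ is torsion-free, and in the finitely presented case Lemma \ref{l.flat} applies. If $G$ is linear, then a subgroup $H$ of finite index embeds in its pro-$p$ completion $P$ for some $p$. Then $\Fp H$ is a subring of the local ring $\Fp[[P]]$. So $H$ is free by Lemma \ref{l.flat}, and $G$ is free by Fact \ref{f.free}(2).
\end{proof}

\subsection{Solvable groups}
\begin{theorem}\label{t.solv}
If $G$ is virtually solvable and \textup{(C$_G$)} holds, then $G$ is virtually polycyclic.
\end{theorem}

\begin{proof}
By Corollary \ref{c.subgroups} and Fact \ref{f.solv}(2),(3), the group $G$ has a torsion-free solvable minimax subgroup $G_0$ of finite index. Suppose that $G_0$ is not polycyclic. By Fact \ref{f.solv}(1), it has an abelian subgroup which is not finitely generated. This subgroup is torsion-free and minimax. So there are a prime $p$ and abelian groups $H\leqslant A\leqslant G_0$ such that
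$$H\cong\Zz^k,\qquad k\geqslant1,\qquad A/H\cong C_{p^\infty}.$$

\medskip\noindent
\underline{The case $k\geqslant2$}

Write $A$ additively. Take $a\in A\setminus H$ with $v:=pa\in H$. Since $A$ is torsion-free, $v\notin pH$. As $k\geqslant2$, there are a bilinear form $c:H\times H\to\Fp$ and $w\in H$ with $c(v,w)\neq c(w,v)$. The form $c$ is a $2$-cocycle. By Corollary \ref{c.subgroups}, its class is inflated from the image $\bar H$ of $H$ in a finite quotient of $G$. So the commutator pairing $c(x,y)-c(y,x)$, which depends only on this class, factors through a bilinear map $\bar H\times\bar H\to\Fp$.

The group $A/H$ has no non-trivial finite quotient, so $A$ also has image $\bar H$. Hence the image of $v$ lies in $p\bar H$, and $c(v,w)-c(w,v)=0$. This is a contradiction.

\medskip\noindent
\underline{The case $k=1$}

Now $A\cong\Zz[1/p]$, so all finite quotients of $A$ have order prime to $p$. Write $A$ multiplicatively, and let $x\in D_p$. By Theorem \ref{t.translate}, $D_p$ is locally finite, so $x$ is fixed by some $a\in A\setminus\{1\}$. By Corollary \ref{c.D}(3), $x=(a-1)y$ for some $y\in D_p$. The module $\Lambda y$ is finite, so $a^my=y$ for some $m\geqslant1$ prime to $p$. Then
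$$0=(a^m-1)y=(1+a+\dots+a^{m-1})x=mx,$$
and $x=0$. Thus $D_p=0$, and $\hd_pG_0\leqslant1$ by Corollary \ref{c.D}(1). By Fact \ref{f.solv}(4) and Lemma \ref{l.flat}, the group $G_0$ is free. This is impossible, because it contains $\Zz[1/p]$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) is Theorems \ref{t.poly} and \ref{t.solv}. Part (2) is Theorem \ref{t.nonamen} and Corollary \ref{c.free}. Part (3) is Corollary \ref{c.subgroups}. By Fact \ref{f.free}(3), a finitely generated linear group is virtually solvable or non-amenable, so (1) and (2) cover all such groups. The last sentence is Proposition \ref{p.theta}.
\end{proof}

\begin{cor}\label{cor.examples}
\begin{enumerate}
\item If $G$ is virtually polycyclic and contains $\Zz^2$, then every e.c.\ $M$ satisfies $\acl(M)=\dcl(M\cup\acl(M^G))$ and
$$\Gal(M)\cong\ker\big(\fratt(\hat G)\to\hat G\big)\cong\prod_p\hat F_{\aleph_0}(p).$$
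\item If $G$ is not amenable and $M$ is full, then $\Gal(M)$ is the product of the groups $\hat F_{2^{\aleph_0}}(p)$ over the primes $p$ for which $\hd_pG\leqslant1$ fails. All primes occur if $G$ is finitely presented, torsion-free and not free. For $G=\mathrm{PSL}_2(\Zz)$ the primes are $2$ and $3$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem \ref{t.poly}, Proposition \ref{p.theta} and Corollary \ref{c.invariants}, the equality and the first isomorphism hold for every e.c.\ $M$. Taking $M$ full, we see that the kernel is $N_G$. The group $\fratt(\hat G)$ is topologically finitely generated, so each $D_p$ is countable. Since $G$ contains $\Zz^2$, we have $D_p\neq0$. If $D_p$ were finite, an element of infinite order would act on it trivially, contrary to Corollary \ref{c.D}(3).

(2) The first two statements follow from Theorem \ref{t.nonamen} and Lemma \ref{l.flat}. The group $\mathrm{PSL}_2(\Zz)\cong(\Zz/2\Zz)*(\Zz/3\Zz)$ has elements of orders $2$ and $3$, and it satisfies $\hd_pG\leqslant1$ for $p\geqslant5$ by the Mayer--Vietoris sequence.
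\end{proof}

By Theorem B(3), the conjecture also fails for Thompson's group $F$ and for the first Grigorchuk group. We do not know the answer to the following.

\begin{question}\label{que}
Is every finitely generated amenable group with property (C$_G$) virtually polycyclic?
\end{question}

\end{document}
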